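\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\AV}{\mathcal{AV}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title[Realization of components of orbit graphs]
{Realization of connected components of orbit graphs for all symmetric pairs}
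\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be a symmetric pair and $\cO$ a nilpotent $G$-orbit.
Nishiyama, Trapa and Wachi attached to $\cO$ a graph of nilpotent
$K$-orbits. They proved for $U(p,q)$ that each of its connected components
is the associated graph of an irreducible Harish-Chandra module, and asked
what happens for other pairs. We give the answer for every symmetric pair.
For simple $G$, a connected component is an associated graph if and only if
$\cO$ is special or is one of ten non-special orbits in the exceptional Lie
algebras. The condition depends neither on the component nor on the real
form. When it holds, we parametrize the components by real nilpotent orbits
of a Levi subgroup, and realize them by parabolic induction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a connected reductive algebraic group $G$ over $\CC$ with an involution
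$\theta$, and a subgroup $K$ with $(G^\theta)^0\subset K\subset G^\theta$.
Write $\g=\lie k\oplus\lie s$ for the eigenspace decomposition of $\theta$.
A nilpotent $G$-orbit $\cO$ which meets $\lie s$ cuts it in finitely many
$K$-orbits, each of dimension $\frac12\dim\cO$. These are the vertices of
the \emph{orbit graph} $\Gamma_K(\cO)$ of Nishiyama, Trapa and Wachi
\cite{NTW}. Two vertices are joined when their closures share a $K$-orbit of
codimension one.

The associated variety $\AV(X)$ of an irreducible Harish-Chandra
$(\g,K)$-module $X$ is the union of the closures of some vertices of a
single graph $\Gamma_K(\cO)$ \cite{Vo91}. The full subgraph on these
vertices is the \emph{associated graph} $\AV^\Gamma(X)$. We call a connected
component of $\Gamma_K(\cO)$ \emph{realizable} if it equals $\AV^\Gamma(X)$
for some irreducible $X$.

The main theorem of \cite{NTW} (Theorems 1.2 and 6.1 there) says that all
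components are realizable for the pair $(GL_{p+q},GL_p\times GL_q)$. For the
other classical pairs, that paper obtains realizability when $\cO$ is even,
using \cite{Ni11}. The general question is \cite[Problem 2.2 (4), (5)]{NTW}.

To state the answer, call a nilpotent orbit in a simple Lie algebra
\emph{completely odd} if it is special in the sense of Lusztig, or is one of
the following ten orbits. The name is borrowed from Nevins \cite{Ne02}.
\begin{equation}\label{eq:ten}
\begin{array}{l|l|l}
 & \text{rigid} & \text{induced}\\ \hline
G_2 & A_1 & \\
F_4 & \tA_2+A_1 & \\
E_6 & 2A_2+A_1 & \\
E_7 & 2A_2+A_1 & A_5+A_1\\
E_8 & 2A_2+A_1,\ 2A_2+2A_1,\ A_4+A_3 & E_6(a_3)+A_1,\ E_6+A_1
\end{array}
\end{equation}

\begin{theorem}\label{thm:main}
Let $(G,K)$ be a symmetric pair, $\cO$ a nilpotent $G$-orbit which meets
$\lie s$, and $Z$ a connected component of $\Gamma_K(\cO)$. Then $Z$ is
realizable if and only if the projection of $\cO$ to each $\theta$-stable
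simple ideal of $\g$ is completely odd.
\end{theorem}

So for a classical simple group, all components are realizable if $\cO$ is
special, and none is realizable otherwise. Every orbit of type A is special,
and we recover the theorem of \cite{NTW}. Theorem~\ref{thm:main} also holds
for the full orthogonal groups (\S\ref{ss:reduction}).

The components and the modules have the following description.

\begin{theorem}\label{thm:construction}
Let $G$ be simple and simply connected, let $G_\RR$ be the real form
attached to $\theta$, and let $\cO$ be a completely odd orbit which meets
$\lie s$. There are a real parabolic subgroup $P=MN$ and a nilpotent
$M$-orbit $\cO_M$ with the following properties.
\begin{enumerate}
\item Induction of real orbits gives a bijection $\omega\mapsto Z(\omega)$
from the set of $M_\RR$-orbits in $\cO_M(\RR)$ onto the set of connected
components of $\Gamma_K(\cO)$.
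\item For each $\omega$ there is an irreducible representation $\pi_\omega$
of $M_\RR$ with wave front set $\cl\omega$. For generic $\nu$, the
representation $\Ind_{P_\RR}^{G_\RR}(\pi_\omega\otimes e^\nu)$ is
irreducible and its associated graph is $Z(\omega)$.
\end{enumerate}
\end{theorem}

We also learn which individual $K$-orbits occur.

\begin{corollary}\label{cor:vertices}
Let $G$ be simple, and suppose that $\cO$ is neither $B_2$ in $F_4$ nor
$D_6(a_2)$ in $E_8$. The closure of a $K$-orbit in $\cO\cap\lie s$ is an
irreducible component of $\AV(X)$ for some irreducible $X$ if and only if
$\cO$ is completely odd.
\end{corollary}

The plan of inducing from a small orbit comes from \cite{NTW}, where the
induction is described by signed Young diagrams. We use instead the real
points of a birational generalized Springer map, together with the results
on birational induction of Fu \cite{Fu10} and Losev \cite{Lo18}. The modules
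that we induce come from the theory of cells and characteristic cycles
\cite{BV83,Ta85,Ro90}, and, for five of the orbits in \eqref{eq:ten}, from a
theorem of Losev and Yu \cite{LY}. For special unipotent representations of
classical groups, associated cycles are computed in \cite{BMSZ}.

The negative half of Theorem~\ref{thm:main} rests on a parity condition. It
is a version of the metaplectic obstruction studied for Whittaker models by
M{\oe}glin \cite{Mo96}, Jiang, Liu and Savin \cite{JLS16}, and Gomez,
Gourevitch and Sahi \cite{GGS21}. Nevins \cite{Ne02} met the completely odd
orbits in her classification of admissible orbits of split exceptional
groups. We include the parity computations that we need.

As in \cite{NTW}, the group $K$ lies in $G$, so nonlinear covers are not
treated. We do not use the connectedness conjecture
\cite[Conjecture 1.1]{NTW}.

In \S\ref{sec:real} we relate real induction to the orbit graph. The pairs
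$(P,\cO_M)$ are constructed in \S\ref{sec:classical} and
\S\ref{sec:exceptional}. The parity is computed in \S\ref{sec:parity}, and
the theorems are proved in \S\ref{sec:modules}.

\section{Preliminaries}

\subsection{Notation and quoted results}
For $e\in\cO$ we choose an $\lie{sl}_2$-triple $(e,h,f)$, with $h\in\lie k$
and $f\in\lie s$ if $e\in\lie s$. Let $\g=\bigoplus\g_i$ be the grading by
$h$, and let $C$ be the centralizer of the triple, with Lie algebra
$\lie c$. We write $A(\cO)$ for the component group of $C$ when $G$ is
adjoint. Labels, dimensions, weighted Dynkin diagrams, component groups, the
types of $\lie c$ and the lists of special orbits are taken from
\cite[Ch.~13]{Ca85} and \cite[Ch.~6, 8]{CM93}. Real orbits are tabulated in
\cite[Ch.~9]{CM93}.

We say that $\cO$ has \emph{small boundary} if
$\partial\cO=\cl\cO\setminus\cO$ has codimension at least $4$ in $\cl\cO$.
In that case $\Gamma_K(\cO)$ has no edges.

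Let $G_\RR=G(\RR)$ be the real form attached to $\theta$, and take
$K=G^\theta$. We use the following facts.
\begin{enumerate}
\item[(F1)] The Kostant--Sekiguchi bijection between the $K$-orbits in
$\cO\cap\lie s$ and the $G_\RR$-orbits in $\cO(\RR)$ preserves the closure
order \cite{BS98}. It carries the associated variety of a representation to
its wave front set \cite{SV00}.
\item[(F2)] Let $P=MN$ be a real parabolic subgroup and $\pi$ an irreducible
representation of $M_\RR$. Then
$I=\Ind_{P_\RR}^{G_\RR}(\pi\otimes e^\nu)$ is irreducible for generic $\nu$
\cite{Re}, and $\WF(I)=G_\RR\cdot(\WF(\pi)+\lie n_\RR)$. See
\cite[Theorem 3.5]{BV80} and \cite[(6.2)]{NTW}.
\item[(F3)] If $X$ is irreducible and $\AV(X)$ is reducible, then each
component of $\AV(X)$ has a boundary of codimension one
\cite[Theorem 4.6]{Vo91}.
\end{enumerate}
By (F1) we may take the vertices of the graph to be real orbits. Two of them
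are adjacent exactly when their closures share a point of a $G$-orbit of
dimension $\dim\cO-2$.

\subsection{Reduction to simple groups}\label{ss:reduction}
Let $\widetilde G$ be the simply connected cover of $[G,G]$. The group
$\widetilde K=\widetilde G^\theta$ is connected. The pair
$(\widetilde G,\widetilde K)$ is a product of factors, each of which is
either simple or consists of two simple groups exchanged by $\theta$. The
graph $\Gamma_{\widetilde K}(\cO)$ is the Cartesian product of the graphs of
the factors. The graph $\Gamma_K(\cO)$ is its quotient by the finite group
$K/K^0$. Hence each component $Z$ of $\Gamma_K(\cO)$ is the image of a
product $\prod Z_i$ of components of the factors.

\begin{lemma}\label{lem:reduction}
If $Z_i$ is realizable for every simple factor, then $Z$ is realizable.
\end{lemma}

\begin{proof}
For a factor $G_1\times G_1$, the graph is one vertex, given by a nilpotent
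orbit $\cO_1\subset\g_1$. There is a primitive ideal $J\subset U(\g_1)$ with
associated variety $\cl{\cO_1}$ \cite{Pr07}. A suitable composition factor
of the bimodule $U(\g_1)/J$ realizes this vertex. So an outer tensor product
$X_1$ realizes $\prod Z_i$.

Choose a finite-dimensional irreducible $\widetilde G$-module $F$ such that
the central elements of $\widetilde G$ lying in $\widetilde K$ act trivially
on $X_1\otimes F$. Let $X_2$ be an irreducible submodule of $X_1\otimes F$.
Since $X_1$ is a quotient of $X_2\otimes F^*$, we have $\AV(X_2)=\AV(X_1)$.
The action of $\widetilde K$ on $X_2$ factors through
$\Ad(\widetilde K)=\Ad(K^0)$. Thus $X_2$ is a $(\g,K^0)$-module on which the
center of $\g$ acts by zero. Every irreducible constituent of
$\Ind_{K^0}^KX_2$ has associated variety $K\cdot\AV(X_2)$.
\end{proof}

Of $K$ we have used only that it is a finite extension of $K^0$ acting on
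$\g$ compatibly with $\theta$. So the full orthogonal groups are covered as
well.

\section{Real induction and connected components}\label{sec:real}

In \S\S\ref{sec:real}--\ref{sec:exceptional}, $G$ is simple and simply
connected, so that $G_\RR$ is connected. We assume $\cO(\RR)\ne\emptyset$.

For a parabolic subgroup $P=MN$ and a nilpotent $M$-orbit $\cO_M$, put
\[
Y=G\times_P(\cl{\cO_M}+\lie n)\ \supset\ Y^\circ=G\times_P(\cO_M+\lie n).
\]
The natural map $\mu:Y\to\g$ is proper. Its image is the closure of the
induced orbit, whose dimension is $\dim\cO_M+2\dim\lie n$. Suppose that this
orbit is $\cO$. Then $\mu^{-1}(\cO)$ is a single $G$-orbit, and it is
contained in $Y^\circ$ \cite[Theorem 1.3]{LS79}. For any orbit
$\cO'\subset\cl\cO$ and $x'\in\cO'$ we have
\begin{equation}\label{eq:semismall}
\dim\bigl(\mu^{-1}(x')\cap Y^\circ\bigr)\le\tfrac12(\dim\cO-\dim\cO')
\end{equation}
by \cite[Proposition 1.2]{Lu84}.

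We call $(P,\cO_M)$ a \emph{datum} for $\cO$ if $\mu$ is birational onto
$\cl\cO$. Birationality is automatic when $A(\cO)=1$. The datum is
\emph{real} if $P$, $M$ and $\cO_M$ are defined over $\RR$.

\begin{lemma}\label{lem:real}
A datum whose $G$-conjugacy class is stable under $\Aut(\g)$ is conjugate to
a real datum.
\end{lemma}

\begin{proof}
The complex conjugation $\sigma$ of $\g_\RR$ is the product of an
automorphism and the conjugation of a split form. The latter preserves the
standard parabolic subgroups and the nilpotent orbits of their Levi factors.
So $\sigma$ acts on $Y$, viewed as a variety of pairs $(\lie p',x)$ with
$x\in\lie p'$. A point $x\in\cO(\RR)$ has a unique preimage $(\lie p',x)$,
which must be fixed by $\sigma$. Then $\lie p'$ is real, and so is the orbit
of $x$ in its Levi quotient.
\end{proof}

Fix a real datum. The real parabolic subgroups conjugate to $P$ form a
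single $G_\RR$-orbit. Therefore
\[
Y^\circ(\RR)=\coprod_\omega Y_\omega,\qquad
Y_\omega=G_\RR\times_{P_\RR}(\omega+\lie n_\RR),
\]
where $\omega$ runs over the $M_\RR$-orbits in $\cO_M(\RR)$. Each $Y_\omega$
is open. It is also connected, being the image of
$G_\RR\times(x+\lie n_\RR)$ for any $x\in\omega$. So the $Y_\omega$ are the
connected components of the manifold $Y^\circ(\RR)$.

Let $Z(\omega)$ be the set of $G_\RR$-orbits in $\mu(Y_\omega)\cap\cO$. The
map $\mu$ identifies $\cO(\RR)$ with a dense open subset of $Y^\circ(\RR)$.
Hence the sets $Z(\omega)$ are nonempty and partition the vertices of
$\Gamma_K(\cO)$. Since $\mu$ is proper,
\begin{equation}\label{eq:induced}
G_\RR\cdot(\cl\omega+\lie n_\RR)=\bigcup_{\bO\in Z(\omega)}\cl\bO .
\end{equation}

\begin{lemma}\label{lem:connected}
Each $Z(\omega)$ spans a connected subgraph.
\end{lemma}

\begin{proof}
Let $B$ be the union of the orbits of codimension at least $4$ in $\cl\cO$.
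By \eqref{eq:semismall}, $\mu^{-1}(B)\cap Y^\circ$ has codimension at least
$2$ in $Y^\circ$. Removing its real points does not disconnect $Y_\omega$.
Thus $U=\mu(Y_\omega)\setminus B$ is connected. It contains the orbits in
$Z(\omega)$ and is covered by their closures. A point of $U$ in two of these
closures lies in a $G$-orbit of codimension $2$, and so gives an edge. A
partition of $Z(\omega)$ into two parts with no edge between them would
therefore split $U$ into two disjoint nonempty closed sets.
\end{proof}

Call a real datum \emph{separating} if no edge joins $Z(\omega_1)$ to
$Z(\omega_2)$ for $\omega_1\neq\omega_2$. The $Z(\omega)$ are then exactly
the connected components of $\Gamma_K(\cO)$. A real datum is certainly
separating if $\cO_M(\RR)$ is one $M_\RR$-orbit, for instance if $\cO_M=0$.
Here is a second criterion.

\begin{lemma}\label{lem:unibranch}
Suppose that $\cO_M$ has small boundary. Let $\bO_i\in Z(\omega_i)$ for
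$i=1,2$, and let $x'\in\cl{\bO_1}\cap\cl{\bO_2}$ lie in a $G$-orbit of
dimension $\dim\cO-2$. If $\cl\cO$ is unibranch at $x'$, then
$\omega_1=\omega_2$.
\end{lemma}

\begin{proof}
The set $\mu(Y\setminus Y^\circ)$ is closed and $G$-stable, of dimension at
most $\dim\cO-4$. So it misses $x'$, and $\mu$ is a resolution of
singularities over a neighborhood of $x'$. Let $F=\mu^{-1}(x')$, with its
reduced structure. By \eqref{eq:semismall}, $\dim F\le1$.

The normalization of $\cl\cO$ has just one point over $x'$, so $F$ is
connected. The normalization has rational singularities \cite{Pa91}. As
$R^2\mu_*$ of a coherent sheaf vanishes near $x'$, it follows that the
structure sheaf of $F$ has no $H^1$. Hence $F$ is a point or a tree of
smooth rational curves.

We claim that $F(\RR)$ is connected. Two distinct real points are joined by
a unique shortest chain of components. By uniqueness, complex conjugation
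preserves each member of the chain and fixes the points where consecutive
members meet. Each member is thus a projective line with a real point, and
its real locus is a circle. This proves the claim.

By properness, $F(\RR)$ meets the closures in $Y(\RR)$ of $Y_{\omega_1}$ and
of $Y_{\omega_2}$. Since $F(\RR)$ is a connected subset of $Y^\circ(\RR)$,
we get $\omega_1=\omega_2$.
\end{proof}

The next two sections prove the following.

\begin{proposition}\label{prop:datum}
If $\cO$ is completely odd, it has a separating real datum $(P,\cO_M)$ such
that, in each simple ideal of $\lie m$, the orbit $\cO_M$ is either special
with small boundary or one of the seven rigid orbits in \eqref{eq:ten}.
\end{proposition}

\section{Induction data for classical symmetric pairs}\label{sec:classical}

Let $\cO$ be special, with partition $\lambda$. Delete pairs of equal
columns from $\lambda$, of heights $h_1,\dots,h_t$, until the columns are
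distinct. Call the resulting partition $\kappa$. Successive parts of
$\kappa$ differ by at most one, and its last part, if any, is $1$. So its
orbit has small boundary \cite[Lemma 2.1]{Lo18}. Specialness is a condition
on the parities of the multiplicities of the columns \cite[\S6.3]{CM93}.
Hence $\kappa$ is special too.

\subsection{Type A}
Take the parabolic subgroup with block sizes
\[
(h_1,\dots,h_t,|\kappa|,h_t,\dots,h_1),
\]
and let $\cO_M$ be the orbit of type $\kappa$ in the middle block. It
induces $\cO$, and $A(\cO)=1$. The class of this datum is stable under the
diagram automorphism, so Lemma~\ref{lem:real} makes it real. The variety
$\cl\cO$ is normal \cite{KP79}. By Lemma~\ref{lem:unibranch} the datum is
separating.

\subsection{Types B, C and D}
Write $\g_\RR$ as the Lie algebra of isometries of a nondegenerate Hermitian
or skew-Hermitian form $\langle\,,\rangle$ on a space $V$ over $\RR$ or
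$\mathbb H$. Let $V_\CC$ be the defining representation of $\g$.

Suppose that $x\in\cO$ and $\lambda_r-\lambda_{r+1}\ge2$. The subspace
$W=\ker x\cap\im x^{\lambda_r-1}$ of $V_\CC$ is isotropic, of dimension $r$.
The Jordan type of $x$ on $W^\perp/W$ is obtained by deleting two columns of
height $r$. Repeating this step, we attach to $x$ an isotropic flag with
successive dimensions $h_1,\dots,h_t$, and an element $\bar x$ of type
$\kappa$.

Let $P$ be the stabilizer of the flag and $\cO_M$ the orbit of $\bar x$.
This pair induces $\cO$ \cite[\S7.3]{CM93}. The centralizer of $x$ is
transitive on $\mu^{-1}(x)$ and fixes the flag. So $\mu$ is birational. If
$x$ is real, then so is the flag, and we have a real datum.

To see that it is separating, let $x_1,x_2\in\cO(\RR)$ lie in orbits whose
closures share a point $x'$ of a $G$-orbit of codimension $2$. By
Lemma~\ref{lem:unibranch} we may assume that $\cl\cO$ is not unibranch at
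$x'$. By Kraft and Procesi \cite{KP82}, this happens only for their
degeneration of type (e). That is, the partition of $x'$ arises from
$\lambda$ by replacing four consecutive rows
\[
(a,a,b,b)\quad\text{by}\quad(a-1,a-1,b+1,b+1),
\]
where $a>b\ge0$ and $a-b$ is even.

For $x\in\g_\RR$ nilpotent, put $B_k(v,w)=\langle x^kv,w\rangle$. Let
$\psi_j$ be the nondegenerate form induced by
$(-1)^{\lfloor(j-1)/2\rfloor}B_{j-1}$ on the multiplicity space
$\ker x^j/(\ker x^{j-1}+x\ker x^{j+1})$ of the rows of length $j$. The
partition and the signatures $\sgn\psi_j$ determine $x$ up to isometry
\cite[\S9.3]{CM93}. Here $\sgn$ is the difference of the indices of inertia,
and is $0$ for a skew-Hermitian form. A row of length $j>k$ contributes to
$B_k$ a hyperbolic form, together with one middle term if $j-k$ is odd. This
gives
\begin{equation}\label{eq:signature}
\sgn B_k=(-1)^{\lfloor k/2\rfloor}\sum_{j>k,\ j-k\text{ odd}}\sgn\psi_j .
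\end{equation}

If $k\le b$ or $k\ge a$, then $x_i^k$ and $(x')^k$ have the same rank. The
signature is locally constant on forms of a fixed rank. So for these $k$,
$\sgn B_k$ is the same for $x_1$, $x'$ and $x_2$. By \eqref{eq:signature},
$x_1$ and $x_2$ have the same $\sgn\psi_j$ for $j>a$ and for $j<b$. If
$b>0$, they also have the same $\sgn\psi_a+\sgn\psi_b$. There are no rows of
length strictly between $b$ and $a$.

Our normalization makes $\psi_j$ unchanged when its rows are shortened by
two in the passage to $W^\perp/W$. So each multiplicity form of $\bar x$ is
the orthogonal sum of those $\psi_j$ whose rows have acquired a given
length. The columns $b+1,\dots,a$ of $\lambda$ are all the columns of one
height, and they are all deleted, since $a-b$ is even. Hence the rows of
lengths $a$ and $b$ acquire the same length, which is zero if $b=0$. It
follows that $\bar x_1$ and $\bar x_2$ are conjugate under the isometry
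group of the final subquotient $V'$ of $V$.

This group is connected unless it is $O(p',q')$. In that case we may assume
$\kappa\neq\emptyset$, so that $\kappa$ has a part $1$. Then $\bar x_1$
commutes with a reflection, and $\bar x_1,\bar x_2$ are conjugate under
$SO(p',q')$. Moreover $t\ge1$, and $M_\RR$ maps onto $SO(p',q')$. Indeed, an
element outside the identity component, multiplied by an element of
$GL_{h_1}(\RR)$ of negative determinant, lies in $SO_0(p,q)$. In all cases
$\bar x_1$ and $\bar x_2$ are $M_\RR$-conjugate. This proves
Proposition~\ref{prop:datum} in the classical types.

\section{Induction data for exceptional symmetric pairs}
\label{sec:exceptional}

We use three classification results.
\begin{enumerate}
\item[(E1)] The rigid orbits and the inductions are listed in \cite{dGE09}.
An orbit is \emph{birationally rigid} if it has no datum with $P\neq G$. The
only exceptional orbits which are birationally rigid but not rigid are
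$A_2+A_1$, $A_4+A_1$ in $E_7$ and $A_4+A_1$, $A_4+2A_1$ in $E_8$
\cite[Proposition 3.1]{Fu10}.
\item[(E2)] Every special orbit has a datum with $\cO_M$ special and
birationally rigid. Such an $\cO_M$ has small boundary
\cite[\S\S2.2--2.4]{Lo18}.
\item[(E3)] Let $\cO'\subset\cl\cO$ have codimension $2$. Then $A(\cO')$
permutes the branches of $\cl\cO$ along $\cO'$ transitively. The branches
are tabulated in \cite{FJLS17}. In particular there is only one branch for
the pairs
\[
(D_5(a_1),\,A_4+A_1)\quad\text{in $E_7$ and $E_8$},
\]
\[
(E_6(a_1)+A_1,\,D_7(a_2)),\quad (E_7(a_3),\,E_6(a_1)+A_1)
\quad\text{in $E_8$}.
\]
\end{enumerate}
If $\cO$ is even, the Jacobson--Morozov parabolic subgroup of a real point
of $\cO$, with $\cO_M=0$, is a separating real datum. So assume that $\cO$
is not even.

\subsection{Special orbits in $E_6$}
There are seven orbits to consider. The orbits $A_1$, $2A_1$, $A_2+A_1$ and
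$A_2+2A_1$ have small boundary, and we take $P=G$. The other three have
$A(\cO)=1$ and are induced as follows:
\[
A_3\text{ from }(A_5,[2,1^4]),\qquad
D_5(a_1)\text{ from }(A_5,[3,2,1]),
\]
\[
A_4+A_1\text{ from }(A_2+2A_1,0).
\]
In each case the parabolic subgroup can be chosen stable under the diagram
automorphism, so Lemma~\ref{lem:real} applies. The third datum is separating
because $\cO_M=0$. In the first two cases $\cO_M$ has small boundary. The
only orbits of dimension $\dim\cO-2$ are $A_2+2A_1$ and $A_4+A_1$, whose
component groups are trivial. Now apply (E3) and Lemma~\ref{lem:unibranch}.

\subsection{Special orbits in $G_2$, $F_4$, $E_7$ and $E_8$}
Take the datum given by (E2). It can be chosen real, since $\g$ has no outer
automorphisms. It is separating if $P=G$ or $\cO_M=0$, so we exclude these
cases. The orbit $\cO_M$ is zero in the factors of type A. In the other
classical factors it is special with distinct columns.

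For $G_2$ nothing is left. For $F_4$ only $(C_3,[2^2,1^2])$ is left, and it
induces the even orbit $F_4(a_3)$.

Let $\g$ be $E_7$ or $E_8$. Then $\lie m$ has exactly one factor not of type
A, and its real form is an inner form of the split form. Suppose first that
this factor is $D_5$ or $D_7$, and that the partition is $[2^{2k},1^m]$. The
real form is $\lie{so}(p,q)$ with $p,q$ odd. There is only one signed Young
diagram, and both signs occur among its rows of length one. So $\cO_M(\RR)$
is a single orbit. If the factor is $E_6$, then $\cO_M$ is the minimal
orbit, and again $\cO_M(\RR)$ is a single orbit. The remaining possibilities
are these.
\[
\begin{array}{l|l|l|l}
\text{factor}&\cO_M&\dim\cO\text{ in }E_7&\dim\cO\text{ in }E_8\\ \hline
D_4&[2^2,1^4]&110,\ 112&220,\ 224,\ 226\\
D_6&[2^2,1^8],\ [2^4,1^4]&84,\ 94&198,\ 208\\
D_6&[3^2,2^2,1^2]&106&220\\
D_7&[3^2,2^2,1^4]&&208\\
E_7&A_1,\ 2A_1,\ A_2+A_1&&148,\ 166,\ 190\\
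E_7&A_2+2A_1,\ A_4+A_1&&196,\ 218
\end{array}
\]
Among these dimensions, special orbits which are not even occur only for
$84,106$ in $E_7$ and for $148,190,196,218,220$ in $E_8$. The orbits $\cO'$
of dimension two less with $A(\cO')\ne1$ are $A_4+A_1$ in both algebras, and
$D_7(a_2)$ and $E_6(a_1)+A_1$ in $E_8$. They give exactly the pairs in (E3).
So $\cl\cO$ is unibranch in codimension $2$, and Lemma~\ref{lem:unibranch}
applies.

\subsection{The orbits in \eqref{eq:ten}}
For the rigid orbits take $P=G$. Six of them have small boundary
\cite[\S2.2]{Lo18}. The seventh, $\tA_2+A_1$ in $F_4$, has a single real
orbit.

The orbits $A_5+A_1$ in $E_7$ and $E_6+A_1$ in $E_8$ are induced from
$(E_6,2A_2+A_1)$ and have $A(\cO)=1$. The orbit $E_6(a_3)+A_1$ in $E_8$ is
induced from $(E_7,2A_2+A_1)$ and from no other proper Levi subalgebra. By
(E1) this induction is birational. The three data can be chosen real by
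Lemma~\ref{lem:real}. They are separating, because a real form of $E_6$ or
$E_7$ contains at most one orbit of type $2A_2+A_1$. The proof of
Proposition~\ref{prop:datum} is complete.

\subsection{Two further orbits}
The next lemma will be needed for the negative half of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:two}
Let $\cO$ be $B_2$ in $F_4$ or $D_6(a_2)$ in $E_8$. Then $\Gamma_K(\cO)$ is
connected. It has a vertex $K\cdot e$ for which $\theta$ preserves both
simple factors of $\lie c\simeq\lie{sl}_2\oplus\lie{sl}_2$.
\end{lemma}

\begin{proof}
Only the split form meets $\cO$. The only proper inductions are from
$(C_3,[2,1^4])$ and $(D_7,[3,2^4,1^3])$ respectively. By (E1) and
Lemma~\ref{lem:real} they give real data. In both cases $\cO_M(\RR)$
consists of two orbits of the identity component of $M_\RR$. They are
exchanged by a proper similitude of multiplier $-1$. The center of $M$ is a
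split torus, so $M_\RR$ maps onto the real points of the adjoint group of
$M$. Hence $\cO_M(\RR)$ is one $M_\RR$-orbit, and the graph is connected by
Lemma~\ref{lem:connected}.

Choose a real point of $\cO$ in a split Levi subalgebra of type $B_2$,
respectively $D_6$. Its real reductive centralizer contains a split torus of
rank $2$, so it is $\lie{sl}_2(\RR)\oplus\lie{sl}_2(\RR)$. The corresponding
$K$-orbit has the stated property.
\end{proof}

\section{The parity of a cocharacter}\label{sec:parity}

Let $G$ be semisimple and $e\in\cO$. The group $C$ acts on the symplectic
space $\g/\g^e$. For a cocharacter $\gamma$ of $C$, let a superscript $-$
denote the $(-1)$-eigenspace of $\gamma(-1)$, and put
\[
\eps(\gamma)=\tfrac12\dim(\g/\g^e)^-\ \bmod 2 .
\]
If $L\subset\g/\g^e$ is a $\gamma$-stable Lagrangian subspace, then
\begin{equation}\label{eq:trace}
\eps(\gamma)\equiv\dim L^-\equiv\tr(d\gamma\mid L)\pmod 2 .
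\end{equation}
In particular $\eps$ is additive on the cocharacters of a maximal torus of
$C$. We call a coroot $\gamma$ of $C^0$ \emph{odd} if $\eps(\gamma)=1$.

We need three rules. Let $\gamma$ be the restriction of a homomorphism
$SL_2\to C$ to the diagonal torus.

\smallskip
(R1) \emph{We have $\eps(\gamma)=\frac12\dim\g_1^-\bmod2$.}
Indeed, $\g/\g^e\simeq\g_1\oplus U\oplus U^*$ as a $C$-module, where
$U=\bigoplus_{i\ge2}\g_i$. The number $\dim U^-$ is even, because $U^-$ is a
sum of even-dimensional representations of $SL_2$.

\smallskip
(R2) \emph{If the triple of $e$ and the image of $SL_2$ lie in a Levi
subalgebra $\lie l$, then $\eps(\gamma)$ can be computed in $\lie l$.}
Indeed, the two opposite nilradicals contribute dual $SL_2$-modules to
$\g_1$, and the same argument applies.

\smallskip
(R3) \emph{Suppose that $\g$ is simple, $\lie c\simeq\lie{sl}_2$ and
$\g_1\neq0$. Then the coroot of $C^0$ has parity $\frac12\dim\g_1$.}
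To see this, take $G$ adjoint and put $z=\exp(\pi ih)\ne1$. The element $e$
is distinguished, hence even, in its Bala--Carter Levi subgroup. So $z$ lies
in the center of that subgroup, which is a maximal torus of $C^0$. Since $z$
is central in $C$, we get $C^0=SL_2$ and $z=\gamma(-1)$. Thus
$\g_1^-=\g_1$.

\begin{lemma}\label{lem:odd}
If $\g$ is simple and $\cO$ is not completely odd, then $C^0$ has an odd
coroot.
\end{lemma}

\begin{proof}
Let $\g$ be orthogonal or symplectic, and let $\lambda$ be the partition of
$\cO$. Let $j$ be a part which is even in the orthogonal case and odd in the
symplectic case. The rows of length $j$ give a symplectic factor of $C$.
Take an $SL_2$ in this factor which acts on two of the rows.

Then $\g^-\simeq\CC^2\otimes V_j\otimes V'$, where $V_j$ is a Jordan block
of size $j$ and $V'$ is the sum of the remaining rows. The dimension of
$\g_1^-$ is the number of Jordan blocks of even size of $e$ on $\g^-$. By
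the Clebsch--Gordan rule and (R1),
\[
\eps(\gamma)\equiv\sum_{\lambda_i\not\equiv j\ (2)}\min(j,\lambda_i)\equiv
\begin{cases}
\#\{i:\lambda_i\text{ odd},\ \lambda_i<j\}&(\g\text{ orthogonal}),\\
\#\{i:\lambda_i\text{ even},\ \lambda_i>j\}&(\g\text{ symplectic}).
\end{cases}
\]
The partition is special exactly when these numbers are even for all such
$j$ \cite[\S6.3]{CM93}. This settles the classical types.

In the exceptional types there are $35$ orbits to consider. Twelve of them
have $\lie c\simeq\lie{sl}_2$ and $\dim\g_1\equiv2\pmod4$, so that (R3)
applies. They are listed here, with $\dim\g_1$ after the colon.
\[
\begin{array}{l|l}
G_2&\tA_1:2\\
F_4&A_2+\tA_1:6,\quad C_3(a_1):6\\
E_6&A_5:6\\
E_7&D_6(a_2):10,\quad D_6:6\\
E_8&D_5(a_1)+A_2:22,\quad E_7(a_5):18,\quad A_7:14,\\
   &E_7(a_2):10,\quad D_7:10,\quad E_7:6
\end{array}
\]
Each of the other $23$ meets a Levi subalgebra in an orbit whose component
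in one simple factor has already been treated. So (R2) applies. In the
following table, an orbit is counted in each algebra in which its label
occurs. In $E_7$ the labels $3A_1$, $A_3+A_1$ and $A_5$ carry a single
prime.
\[
\begin{array}{l|l|l}
\g&\cO&\text{factor and component}\\ \hline
F_4&A_1;\ B_2&C_3:\ [2,1^4];\ [4,1^2]\\
E_n&3A_1,\ 4A_1,\ A_2+3A_1\ (E_8\text{ only})&D_4:\ [3,2^2,1]\\
E_n&A_3+A_1,\ A_3+2A_1,\ A_3+A_2+A_1\ (E_8\text{ only})&D_5:\ [5,2^2,1]\\
E_7,E_8&D_4+A_1&D_6:\ [7,2^2,1]\\
E_7,E_8&A_5,\ A_5+A_1\ (E_8\text{ only})&E_6:\ A_5\\
E_8&2A_3;\ D_5+A_1&D_7:\ [5,4^2,1];\ [9,2^2,1]\\
E_8&D_6(a_2);\ D_6&E_7:\ D_6(a_2);\ D_6
\end{array}
\]
\end{proof}

\begin{lemma}\label{lem:oddK}
Let $G$ be simple and simply connected, and let $\cO$ be an orbit which is
not completely odd. Every connected component of $\Gamma_K(\cO)$ contains a
vertex $K\cdot e$ such that $C^0$ has an odd coroot with values in $K$. If
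$\cO$ is not one of the orbits of Lemma~\ref{lem:two}, every vertex has this
property.
\end{lemma}

\begin{proof}
In a simply laced root system of rank at least two, all coroots are
conjugate, and some coroot is a sum of two others. So a simple factor of
$\lie c$ with an odd coroot is not of this kind, and it has no outer
automorphisms. If such a factor is $\theta$-stable, then $\theta$ fixes one
of its maximal tori pointwise, and we are done.

In the classical types we may assume that $\theta$ is conjugation by a
linear map of the defining representation. This map preserves the isotypic
components for the triple. So each symplectic factor of $\lie c$ is
$\theta$-stable. In $E_6$, the three algebras $\lie c$ in question have
types $A_2+A_1$, $A_1+T_1$ and $A_1$, and their simple factors are all
$\theta$-stable.

In the other types $\theta$ is inner. The automorphism
$\theta\circ\Ad\exp(\pi ih/2)$ fixes the triple and agrees with $\theta$ on
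$\lie c$. Thus $\theta$ preserves all the simple factors if $A(\cO)=1$. The
orbits in question with $A(\cO)\neq1$ are $C_3(a_1)$ in $F_4$ and $E_7(a_5)$
in $E_8$, for which $\lie c$ is simple, and the two orbits of
Lemma~\ref{lem:two}. That lemma finishes the proof.
\end{proof}

\begin{lemma}\label{lem:even}
Let $G$ be simply connected. Let $\cO$ be $A_1$ in $G_2$, or $2A_2+A_1$ in
$E_6$, $E_7$ or $E_8$, or $2A_2+2A_1$ in $E_8$. Then $\eps(\gamma)=0$ for
every cocharacter $\gamma$ of $C$.
\end{lemma}

\begin{proof}
The types of $\lie c$ are $A_1$, $A_1$, $2A_1$, $G_2+A_1$ and $B_2$
respectively. The group $C$ is connected, except in $E_6$, where it has
three components. So the involution $z=\exp(\pi ih)$, which is not central
in $G$, lies in the center of $C^0$. In $E_7$ the center of $C^0$ also
contains the center of $G$. Counting central elements, we see that $C^0$ is
simply connected in every case. By additivity it suffices to show that no
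coroot is odd.

For $G_2$ and $E_6$ we have $\dim\g_1=4$ and $12$, and (R3) applies. In
$E_7$ and $E_8$, let $\alpha$ be a root of $C^0$ with respect to a maximal
torus, and let $\lie l$ be the centralizer of $(\ker\alpha)^0$ in $\g$. The
$\lie{sl}_2$ of $\alpha$ lies in one simple factor $\lie l_1$ of $\lie l$.
By (R2) we may replace $\g$ by $\lie l_1$, and $e$ by its component $e_1$.

The element $e_1$ is principal in a maximal Levi subalgebra of $\lie l_1$.
The type of that subalgebra is a sum of some of the summands of $2A_2+2A_1$,
and the reductive centralizer of $e_1$ is not a torus. The possibilities for
$(\lie l_1,e_1)$ are
\[
(A_1,[1^2]),\quad(A_3,[2^2]),\quad(A_5,[3^2]),\quad(D_5,[3^3,1]),\quad
(E_6,2A_2+A_1).
\]
In the first four cases $e_1$ is even, and (R1) gives $\eps=0$. The last
case was treated above.
\end{proof}

\section{Associated varieties of Harish-Chandra modules}\label{sec:modules}

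In \S\S\ref{ss:obstruction}--\ref{ss:rigid}, $G$ is semisimple and simply
connected. For $e\in\cO\cap\lie s$ put $K_C=K\cap C$, and let $\rho_e$ be
the character $\frac12\tr(\,\cdot\mid\lie k/\lie k^e)$ of its Lie algebra.
The subspace $\lie k/\lie k^e$ is Lagrangian in $\g/\g^e$. So
\eqref{eq:trace} gives, for a cocharacter $\gamma$ of $K_C$,
\begin{equation}\label{eq:half}
\rho_e(d\gamma)\in\ZZ\iff\eps(\gamma)=0 .
\end{equation}

\subsection{The obstruction}\label{ss:obstruction}
We use Losev's restriction functor $X\mapsto X_\dagger$
(\cite[\S6.1]{Lo15}, \cite[\S5]{LY}). It sends a Harish-Chandra module $X$
to a module over the finite $W$-algebra $\mathcal W$ of $e$, and has the
following properties.
\begin{itemize}
\item The graded module $\operatorname{gr}X_\dagger$ is the restriction of
$\operatorname{gr}X$ to the Slodowy slice at $e$.
\item The group $K_C$ acts rationally on $X_\dagger$. The differential of
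this action differs by $\pm\rho_e$ from the action given by the canonical
Lie algebra homomorphism $\lie c\to\mathcal W$.
\end{itemize}

\begin{proposition}\label{prop:obstruction}
If $X$ is irreducible and $K\cdot e$ is a vertex of $\AV^\Gamma(X)$, then no
odd coroot of $C^0$ takes values in $K$.
\end{proposition}

\begin{proof}
The slice meets $\AV(X)\subset\cl\cO$ exactly at $e$. So $X_\dagger$ is
nonzero and finite-dimensional. Let $\gamma$ be a coroot with values in $K$.
The element $d\gamma$ belongs to an $\lie{sl}_2$-triple in $\lie c$. Hence
it has integer eigenvalues when it acts on $X_\dagger$ through $\mathcal W$.
It also has integer eigenvalues when it acts through $K_C$. Thus
$\rho_e(d\gamma)\in\ZZ$, and $\gamma$ is not odd by \eqref{eq:half}.
\end{proof}

\subsection{Special orbits with small boundary}
The argument here is the standard comparison of cells with characteristic
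cycles, going back to \cite{BV83,Ta85,Ro90}.

\begin{proposition}\label{prop:special}
If $\cO$ is special with small boundary, then every vertex $\bO=K\cdot e$ of
$\Gamma_K(\cO)$ is realizable.
\end{proposition}

\begin{proof}
Let $\mathcal K$ be the complexified Grothendieck group of the
Harish-Chandra modules with the infinitesimal character of the trivial
module. The Weyl group $W$ acts on it by coherent continuation. Let $H$ be
the vector space with basis the closures of the conormal bundles to the
$K$-orbits on the flag variety $\mathcal B$. Let $\sigma_\cO$ be the
Springer representation of $\cO$, normalized so that the zero orbit gives
the sign character. We use four facts.
\begin{enumerate}
\item[(a)] The characteristic cycle map $CC:\mathcal K\to H$ is
$W$-equivariant for a natural action on $H$ \cite{Ta85}. It is surjective,
since the cycles of the intersection cohomology modules of the orbit
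closures form a unitriangular basis.
\item[(b)] Let $H_{\cl\bO}$ and $H_{\partial\bO}$ be the spans of the basis
elements whose moment map images lie in $\cl\bO$ and in $\partial\bO$. They
are $W$-stable. Their quotient is the space of invariants of the stabilizer
$K^e$ in the top homology of the Springer fiber $\mathcal B_e$
\cite{Ro90,CNT12}. In particular it contains $\sigma_\cO$.
\item[(c)] $\AV(X)$ is the moment map image of the support of $CC(X)$
\cite{BB85}.
\item[(d)] The $W$-representation of the cell containing $X$ has just one
special constituent, up to multiplicity. It is $\sigma_{\cO_X}$, where
$\cl{\cO_X}=G\cdot\AV(X)$ \cite{BV83,Cas86}.
\end{enumerate}

Put $d=\dim\bO$. Let $\mathcal K_d$ be the $W$-submodule spanned by the
irreducible $X$ with $\dim\AV(X)\le d$. Since $\cO$ is special, (d) shows
that $\sigma_\cO$ does not occur in $\mathcal K/\mathcal K_d$. By (a), the
$\sigma_\cO$-isotypic part of $H$ lies in $CC(\mathcal K_d)$. By (b), this
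part contains a vector in $H_{\cl\bO}\setminus H_{\partial\bO}$.

So for some irreducible $X$ with $\dim\AV(X)\le d$, the cycle $CC(X)$
involves a basis element whose moment map image is $\cl\bO$. By (c),
$\cl\bO$ is a component of $\AV(X)$. Its boundary has codimension at least
$2$, so $\AV(X)=\cl\bO$ by (F3).
\end{proof}

\subsection{The seven rigid orbits}\label{ss:rigid}

\begin{proposition}\label{prop:rigid}
If $\cO$ is one of the rigid orbits in \eqref{eq:ten}, then every vertex of
$\Gamma_K(\cO)$ is realizable.
\end{proposition}

\begin{proof}
First let $\cO$ be one of the five orbits of Lemma~\ref{lem:even}. They have
small boundary. For such an orbit and for $K\subset G$, the first main
theorem of Losev and Yu \cite[\S\S1.3--1.4]{LY} gives a bijection between
the following two sets:
\begin{itemize}
\item the irreducible Harish-Chandra modules with associated variety
$\cl{K\cdot e}$ which are annihilated by the unipotent ideal of $\cO$;
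\item the irreducible rational representations of $K_C$ whose differential
is the scalar $-\rho_e$, the weight of the half-canonical bundle.
\end{itemize}
By Lemma~\ref{lem:even} and \eqref{eq:half}, the character $\rho_e$ is
integral on every cocharacter of $K_C$. So $-\rho_e$ exponentiates to
$K_C^0$. Any irreducible constituent of the induced representation of $K_C$
belongs to the second set.

There remain $\tA_2+A_1$ in $F_4$ and $A_4+A_3$ in $E_8$. Only the split
form meets these orbits, and $\cO(\RR)$ is a single real orbit. So it is
enough to find an irreducible module with $G\cdot\AV(X)=\cl\cO$.

Put $r=3$ for $F_4$ and $r=5$ for $E_8$. Let $\Lambda=\rho/r$, where $\rho$
is half the sum of the positive roots. The maximal ideal of $U(\g)$ with
infinitesimal character $\Lambda$ has associated variety $\cl\cO$; see the
tables in \cite{MM23}. The coroots integral on $\Lambda$ form a system of
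type $A_2+A_2$, respectively $A_4+A_4$. They span a sublattice of index $r$
in the coroot lattice.

Let $M_0$ be the compact part of the split Cartan subgroup. It is the coroot
lattice modulo $2$. Since $r$ is odd, the elements $\beta^\vee(-1)$, for
$\beta$ a simple integral root, form a basis of $M_0$ over $\ZZ/2\ZZ$. Hence
there is a character $\delta$ of $M_0$ such that every such $\beta$
satisfies the parity condition for $(\delta,\Lambda)$.

Let $X$ be the Langlands quotient of the principal series with parameter
$(\delta,\Lambda)$. By \cite[Theorem 8.5.18]{Vo81}, its $\tau$-invariant
contains all the simple integral roots. Its annihilator is therefore the
maximal ideal, and $G\cdot\AV(X)=\cl\cO$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
Take the datum of Proposition~\ref{prop:datum}, with $M$ stable under
$\theta$. Part (1) holds by Lemma~\ref{lem:connected}, because the datum is
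separating.

For (2), consider the pair $(M,M^\theta)$. In each simple factor the orbit
graph has no edges, and its vertices are realizable by
Propositions~\ref{prop:special} and~\ref{prop:rigid}. By
Lemma~\ref{lem:reduction}, every vertex of $\Gamma_{M^\theta}(\cO_M)$ is
realizable. By (F1) this gives $\pi_\omega$ with
$\WF(\pi_\omega)=\cl\omega$. For generic $\nu$, (F2) shows that the induced
representation is irreducible, and that its wave front set is
\eqref{eq:induced}. By (F1) its associated graph is $Z(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z$ as the image of $\prod Z_i$, as in \S\ref{ss:reduction}. If $\cO$
is completely odd in each $\theta$-stable simple ideal, then $Z$ is
realizable by Theorem~\ref{thm:construction} and Lemma~\ref{lem:reduction}.

Conversely, suppose that $Z=\AV^\Gamma(X)$ with $X$ irreducible, and that
$\cO$ is not completely odd in some $\theta$-stable simple ideal. By
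Lemma~\ref{lem:oddK}, $\prod Z_i$ has a vertex $\widetilde K\cdot e$ for
which $C^0$ has an odd coroot with values in $\widetilde K$. As a module for
$(\widetilde G,\widetilde K)$, $X$ has finite length. One of its irreducible
constituents has $\widetilde K\cdot e$ in its associated graph. This
contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:vertices}]
If $\cO$ is completely odd, realize the component which contains the given
vertex. Otherwise, Lemma~\ref{lem:oddK} and
Proposition~\ref{prop:obstruction} exclude every vertex.
\end{proof}

For the two orbits of Lemma~\ref{lem:two}, the graph is connected and is not
realizable. We have not determined which of its proper subgraphs are
associated graphs.

\begin{thebibliography}{FJLS17}

\bibitem[BB85]{BB85} W.~Borho and J.-L.~Brylinski, \emph{Differential
operators on homogeneous spaces III}, Invent. Math. \textbf{80} (1985),
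1--68.

\bibitem[BMSZ]{BMSZ} D.~Barbasch, J.-J.~Ma, B.~Sun and C.-B.~Zhu,
\emph{Special unipotent representations of real classical groups:
construction and unitarity}, arXiv:1712.05552.

\bibitem[BS98]{BS98} D.~Barbasch and M.~Sepanski, \emph{Closure ordering and
the Kostant--Sekiguchi correspondence}, Proc. Amer. Math. Soc. \textbf{126}
(1998), 311--317.

\bibitem[BV80]{BV80} D.~Barbasch and D.~Vogan, \emph{The local structure of
characters}, J. Funct. Anal. \textbf{37} (1980), 27--55.

\bibitem[BV83]{BV83} D.~Barbasch and D.~Vogan, \emph{Weyl group
representations and nilpotent orbits}, Progr. Math. \textbf{40},
Birkh\"auser, 1983, 21--33.

\bibitem[Ca85]{Ca85} R.~W.~Carter, \emph{Finite groups of Lie type}, Wiley,
1985.

\bibitem[Cas86]{Cas86} L.~Casian, \emph{Primitive ideals and
representations}, J. Algebra \textbf{101} (1986), 497--515.

\bibitem[CM93]{CM93} D.~Collingwood and W.~McGovern, \emph{Nilpotent orbits
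in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

\bibitem[CNT12]{CNT12} D.~Ciubotaru, K.~Nishiyama and P.~Trapa,
\emph{Regular orbits of symmetric subgroups on partial flag varieties},
Progr. Math. \textbf{295}, Birkh\"auser, 2012, 61--86.

\bibitem[dGE09]{dGE09} W.~de Graaf and A.~Elashvili, \emph{Induced nilpotent
orbits of the simple Lie algebras of exceptional type}, Georgian Math. J.
\textbf{16} (2009), 257--278.

\bibitem[FJLS17]{FJLS17} B.~Fu, D.~Juteau, P.~Levy and E.~Sommers,
\emph{Generic singularities of nilpotent orbit closures}, Adv. Math.
\textbf{305} (2017), 1--77.

\bibitem[Fu10]{Fu10} B.~Fu, \emph{On $\mathbb Q$-factorial terminalizations
of nilpotent orbits}, J. Math. Pures Appl. \textbf{93} (2010), 623--635.

\bibitem[GGS21]{GGS21} R.~Gomez, D.~Gourevitch and S.~Sahi, \emph{Whittaker
supports for representations of reductive groups}, Ann. Inst. Fourier
\textbf{71} (2021), 239--286.

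\bibitem[JLS16]{JLS16} D.~Jiang, B.~Liu and G.~Savin, \emph{Raising
nilpotent orbits in wave-front sets}, Represent. Theory \textbf{20} (2016),
419--450.

\bibitem[KP79]{KP79} H.~Kraft and C.~Procesi, \emph{Closures of conjugacy
classes of matrices are normal}, Invent. Math. \textbf{53} (1979), 227--247.

\bibitem[KP82]{KP82} H.~Kraft and C.~Procesi, \emph{On the geometry of
conjugacy classes in classical groups}, Comment. Math. Helv. \textbf{57}
(1982), 539--602.

\bibitem[Lo15]{Lo15} I.~Losev, \emph{Dimensions of irreducible modules over
W-algebras and Goldie ranks}, Invent. Math. \textbf{200} (2015), 849--923.

\bibitem[Lo18]{Lo18} I.~Losev, \emph{Quantizations of regular functions on
nilpotent orbits}, Bull. Inst. Math. Acad. Sin. (N.S.) \textbf{13} (2018);
arXiv:1505.08048.

\bibitem[LS79]{LS79} G.~Lusztig and N.~Spaltenstein, \emph{Induced unipotent
classes}, J. London Math. Soc. (2) \textbf{19} (1979), 41--52.

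\bibitem[Lu84]{Lu84} G.~Lusztig, \emph{Intersection cohomology complexes on
a reductive group}, Invent. Math. \textbf{75} (1984), 205--272.

\bibitem[LY]{LY} I.~Losev and S.~Yu, \emph{On Harish-Chandra modules over
quantizations of nilpotent orbits}, arXiv:2309.11191.

\bibitem[MM23]{MM23} L.~Mason-Brown and D.~Matvieievskyi, \emph{Unipotent
ideals for spin and exceptional groups}, J. Algebra \textbf{615} (2023),
358--454.

\bibitem[Mo96]{Mo96} C.~M{\oe}glin, \emph{Front d'onde des repr\'esentations
des groupes classiques $p$-adiques}, Amer. J. Math. \textbf{118} (1996),
1313--1346.

\bibitem[Ne02]{Ne02} M.~Nevins, \emph{Admissible nilpotent orbits of real
and $p$-adic split exceptional groups}, Represent. Theory \textbf{6} (2002),
160--189.

\bibitem[Ni11]{Ni11} K.~Nishiyama, \emph{Asymptotic cone of semisimple
orbits for symmetric pairs}, Adv. Math. \textbf{226} (2011), 4338--4351.

\bibitem[NTW]{NTW} K.~Nishiyama, P.~Trapa and A.~Wachi, \emph{Codimension
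one connectedness of the graph of associated varieties}, arXiv:1403.7982.

\bibitem[Pa91]{Pa91} D.~Panyushev, \emph{Rationality of singularities and
the Gorenstein property for nilpotent orbits}, Funct. Anal. Appl.
\textbf{25} (1991), 225--226.

\bibitem[Pr07]{Pr07} A.~Premet, \emph{Primitive ideals, non-restricted
representations and finite W-algebras}, Mosc. Math. J. \textbf{7} (2007),
743--762.

\bibitem[Re]{Re} D.~Renard, \emph{Generic irreducibility of parabolic
induction for real reductive groups}, arXiv:2310.11202.

\bibitem[Ro90]{Ro90} W.~Rossmann, \emph{Nilpotent orbital integrals in a
real semisimple Lie algebra and representations of Weyl groups}, Progr.
Math. \textbf{92}, Birkh\"auser, 1990, 263--287.

\bibitem[SV00]{SV00} W.~Schmid and K.~Vilonen, \emph{Characteristic cycles
and wave front cycles of representations of reductive Lie groups}, Ann. of
Math. (2) \textbf{151} (2000), 1071--1118.

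\bibitem[Ta85]{Ta85} T.~Tanisaki, \emph{Holonomic systems on a flag variety
associated to Harish-Chandra modules and representations of a Weyl group},
Adv. Stud. Pure Math. \textbf{6} (1985), 139--154.

\bibitem[Vo81]{Vo81} D.~Vogan, \emph{Representations of real reductive Lie
groups}, Progr. Math. \textbf{15}, Birkh\"auser, 1981.

\bibitem[Vo91]{Vo91} D.~Vogan, \emph{Associated varieties and unipotent
representations}, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 315--388.

\end{thebibliography}

\end{document}
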